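\documentclass[preprint,aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,physics}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\id}{\mathbb{I}}

\begin{document}

\begin{abstract}
How much entanglement can two parties draw from a process whose causal order is not fixed? The known capacity theorem is proved for self-productible processes, and for two parties these are all causally ordered. We treat arbitrary two-party processes and adaptive protocols. If neither party receives a system of dimension larger than $d$, the entanglement generation capacity is less than $\log d+\frac12$, with an exponential strong converse and no restriction on what the parties send. Ordered processes reach $\log d$, so indefinite causal order raises the largest capacity by less than half an ebit. For pure states generated exactly in one use it gives no advantage at all.

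We also express the capacity through a single catalytic use of the process. Adaptivity turns out to be useless for ordered processes, as was recently shown for channels. In contrast, we construct a mixture of two orders for which it nearly doubles the capacity.
\end{abstract}

\title{Entanglement Generation Without a Fixed Causal Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Gravity turns causal structure into a physical variable, and a quantum variable need not have a definite value \cite{hardy}. Process matrices describe the correlations between laboratories whose order is indefinite in this sense \cite{ocb,araujo,review}. Jia extended entanglement theory to processes and showed that their entanglement generation capacity is a regularized coherent information \cite{jia}. His theorem is proved for self-productible processes, which for two parties are exactly the causally ordered ones \cite{js}. He notes that it can be adapted to other processes by restricting how the copies are used. A regularized formula, however, says neither how large the capacity can be nor whether the arrangement of the copies matters. Can indefinite causal order generate more entanglement than a definite order?

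To answer this, we fix the framework (Sec.~\ref{sec:pf}) and the ways of using many copies (Sec.~\ref{sec:ls}), and then bound the capacity (Sec.~\ref{sec:b}). With a definite order, the input dimension of the later party limits the entanglement. Without one there is no later party, and one might expect the two input dimensions $|a_1|$ and $|b_1|$ to multiply. We show that they add in quadrature: every two-party process has capacity at most
\begin{align}
\tfrac12\log\left(|a_1|^2+|b_1|^2-1\right),
\end{align}
and above this rate the fidelity decays exponentially. Ordered processes attain $\log\max\{|a_1|,|b_1|\}$, so the bound is optimal to within half an ebit. For exact generation from one use we close the gap completely.

We then turn to capacity formulas (Sec.~\ref{sec:f}). With a catalyst, the regularization in Jia's formula can be removed for all two-party processes of positive capacity. For ordered processes the two-way assisted capacity is the distillable entanglement of a single output, and adaptivity does not help. This fails as soon as the order is uncertain (Sec.~\ref{sec:m}). We exhibit a process in which previously generated entanglement lets one party sense the order in time to act on it, which nearly doubles the rate.

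Several lines of earlier work are close to ours. Coherent-information formulas for states and channels come from \cite{hhh,dw}, and bounds for bipartite channels from \cite{bhls,bdw}. Jia and Costa introduced the parallel setting for processes and studied unassisted quantum communication through mixtures of orders \cite{jc}. They left indefinite order and other asymptotic settings open. Goswami and Costa showed that one-way classical communication through any process is limited by the receiver's input dimension \cite{gc}. That argument discards the receiver's output, which is not possible here because both parties may send. We know of no earlier bound on entanglement generation by general processes in terms of their input dimensions alone. Singh and Wilde recently proved that adaptivity never increases the two-way assisted capacity of a channel \cite{sw}. Our statement for ordered processes is a corollary of their theorem, and Sec.~\ref{sec:m} shows that it does not extend to all processes. Initial entanglement is known to help interacting unitary gates \cite{lhl,bhls}. Our example has no such interaction, since each run signals in only one direction.

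\section{The process framework}\label{sec:pf}

Alice ($A$) receives a system $a_1$ and sends out $a_2$. Bob ($B$) receives $b_1$ and sends out $b_2$. All systems are finite dimensional, $|x|$ is the dimension of $x$, logarithms are to base two, and
\begin{align}
d:=\max\{|a_1|,|b_1|\}.
\end{align}
Write ${}_xW:=(\id_x/|x|)\otimes\Tr_xW$. A process is an operator $W\ge0$ on $a_1a_2b_1b_2$ with $\Tr W=|a_2b_2|$ that satisfies \cite{araujo}
\begin{align}
{}_{a_1a_2}W&={}_{a_1a_2b_2}W,\qquad {}_{b_1b_2}W={}_{a_2b_1b_2}W,\label{eq:marg}\\
W&={}_{a_2}W+{}_{b_2}W-{}_{a_2b_2}W.\label{eq:loop}
\end{align}
It has the order $A\prec B$ if $W={}_{b_2}W$, and $B\prec A$ if $W={}_{a_2}W$. Mixtures of ordered processes are causally separable. The remaining processes have indefinite causal order.

A process is self-productible if $W^{\otimes n}$ is again a two-party process for every $n$. The product $W\otimes W$ is invalid exactly when $W$ has signalling terms in both directions \cite{js}. Self-productible thus means ordered.

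Ranks always refer to the cut between Alice and Bob. The operator Schmidt rank $r(X)$ is the least number of product operators whose sum is $X$. We write $\Phi_M$ for the maximally entangled state of Schmidt rank $M$.

\section{LOCC settings}\label{sec:ls}

In one \textbf{use} of $W$, the parties hold memories $x$ and $y$ and apply channels $a_1x\to a_2x'$ and $b_1y\to b_2y'$. The new state of $x'y'$ is given by the link product with $W$ \cite{cdp}. They start without entanglement and have free local operations and classical communication (LOCC) of type $R\in\{LO{\rightarrow},LO{\leftrightarrow}\}$, that is, from Alice to Bob or in both directions. There are three ways to arrange $n$ uses.
\begin{itemize}
\item In the \textbf{sequential} setting, uses alternate with LOCC, and each use can access the whole memory.
\item In the \textbf{parallel} setting, the uses act on disjoint parts of the memories, with LOCC before and after. The parts held by one party may be entangled with each other. This is the setting of \cite{jc} with free classical communication added, and it is a special case of the sequential one.
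\item In the \textbf{joint} setting, $W^{\otimes n}$ is used once as a two-party process, with LOCC before and after. This is the setting of Jia's theorem, and it requires self-productibility.
\end{itemize}
The capacities $C_R^{\rm seq}$, $C_R^{\rm par}$ and $C_R^{\rm joint}$ are the suprema of the rates $(\log M)/n$ at which $\Phi_M$ can be generated with fidelity tending to one. We omit $R$ when it is $LO{\leftrightarrow}$.

Fix the history $h$ of classical messages. Each party's operations then combine into a positive operator, and taking the link product with it is a completely positive map on that party's side of $W^{\otimes n}$. In every setting, the final state therefore has the form
\begin{align}\label{eq:branch}
\sigma=\sum_h\sigma_h,\qquad \sigma_h=(\mathcal E_h\otimes\mathcal F_h)(W^{\otimes n}),
\end{align}
with $\mathcal E_h$ and $\mathcal F_h$ completely positive.

We use standard facts about the coherent information $I^b(\sigma^{ab})=S(b)-S(ab)$. It is achievable with forward communication by hashing \cite{dw}. It obeys $I^b\le E_D\le E_F$, where the distillable entanglement $E_D$ and the entanglement of formation $E_F$ are LOCC monotones \cite{bdsw}. If $\sigma$ has fidelity at least $1-\epsilon$ with $\Phi_M$, twirling to an isotropic state gives
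\begin{align}\label{eq:fano}
I^b(\sigma)\ge(1-2\epsilon)\log M-1.
\end{align}

\section{Process entanglement bounds}\label{sec:b}

For causally separable processes the largest capacity is $\log d$. Indeed, a process with $A\prec B$ acts trivially on $b_2$, so it is a mixture of vectors of Schmidt rank at most $|b_1|$, and similarly for $B\prec A$. Each $\sigma_h$ is then a mixture of vectors of Schmidt rank at most $d^n$, and the fidelity with $\Phi_M$ is at most $d^n/M$ \cite{th}. An identity channel into the larger input attains the rate $\log d$.

This argument needs a decomposition of $W$ into positive ordered parts, which is exactly what indefinite order rules out. We use the linear relation (\ref{eq:loop}) instead.

\subsection{Strong converse}

\begin{theorem}\label{th:sc}
Every two-party process satisfies $r(W)\le|a_1|^2+|b_1|^2-1$. In each of the three settings, the output $\sigma$ of an $n$-use protocol obeys
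\begin{align}\label{eq:sc}
\Tr[\Phi_M\sigma]\le \frac{r(W)^{n/2}}{M}.
\end{align}
Consequently, with the supremum over all processes with the given input dimensions and arbitrary output dimensions,
\begin{align}\label{eq:half}
\log d\le\sup_W C^{\rm seq}(W)\le\tfrac12\log\left(|a_1|^2+|b_1|^2-1\right)<\log d+\tfrac12 .
\end{align}
\end{theorem}

\begin{proof}
By (\ref{eq:loop}),
\begin{align}\label{eq:XY}
W=X\otimes\id_{b_2}+Y\otimes\id_{a_2},
\end{align}
where the first term is ${}_{b_2}W$ and the second is ${}_{a_2}W-{}_{a_2b_2}W$. Expanding $X$ in a basis of operators on $b_1$ writes the first term as a sum of $|b_1|^2$ products. The first equation of (\ref{eq:marg}) gives $\Tr_{a_1}Y=0$. Expanding $Y$ in a basis of traceless operators on $a_1$ therefore writes the second term as a sum of $|a_1|^2-1$ products. This proves the bound on $r:=r(W)$.

Local linear maps cannot increase the operator Schmidt rank, so each $\sigma_h$ in (\ref{eq:branch}) has a decomposition
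\begin{align}
\sigma_h=\sum_{k=1}^{r^n}s_k\,F_k\otimes G_k .
\end{align}
Here $s_k\ge0$, and the operators with $s_k>0$ form Hilbert--Schmidt orthonormal families. Since $|\Tr[\Phi_M(F_k\otimes G_k)]|=|\Tr F_kG_k^T|/M\le1/M$, we have
\begin{align}
\Tr[\Phi_M\sigma_h]\le\frac1M\sum_ks_k\le\frac{r^{n/2}}M\|\sigma_h\|_2\le\frac{r^{n/2}}M\Tr\sigma_h .
\end{align}
The second step is the Cauchy--Schwarz inequality, and the third uses $\sigma_h\ge0$. Summing over $h$ gives (\ref{eq:sc}), which implies the upper bound in (\ref{eq:half}). The lower bound is the identity channel.
\end{proof}

The estimate of the fidelity by $\sum_ks_k$ is the one behind the realignment criterion \cite{rudolph}. For a bipartite unitary, the same reasoning gives the known Schmidt-rank bound on its capacity \cite{bhls}. What is special to processes is that (\ref{eq:loop}) keeps the rank small, however large the outputs are.

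The proof treats each history separately, so (\ref{eq:sc}) also holds after postselection and for separable operations. By teleportation, (\ref{eq:half}) also bounds the two-way assisted quantum capacity. For qubit inputs the largest capacity lies between $1$ and $\frac12\log7<1.41$. For unequal inputs the gap in (\ref{eq:half}) is less than $|a_1|^2/(2|b_1|^2\ln2)$ when $|a_1|\le|b_1|$.

\subsection{Exact generation}

The rank bound alone would allow one use to produce a pure state of Schmidt rank almost $\sqrt2\,d$. Positivity of $W$ excludes this.

\begin{theorem}\label{th:pure}
Suppose that one use of a two-party process, with LOCC and postselection, yields a pure state of Schmidt rank $M$. Then $M\le d$. If the parties also start with a pure state of Schmidt rank $m$, then $M\le md$.
\end{theorem}

\begin{proof}
An initial pure state $\psi$ can be absorbed into the process $W\otimes\psi$, whose input dimensions are $m|a_1|$ and $m|b_1|$. It therefore suffices to prove the first claim. Suppose that $M>d$.

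Expand (\ref{eq:branch}) in Kraus operators. The postselected sum is pure, so each nonzero term is proportional to it. After local maps on the supports, we obtain operators $f$ and $g$ into $\mathbb C^M$ with
\begin{align}
(f\otimes g)W(f\otimes g)^\dagger=\ketbra{\phi}{\phi},\qquad\ket\phi=\sum_{i=1}^M\ket{ii}.
\end{align}
Thus $(f\otimes g)\sqrt W=\ketbra{\phi}{e}$ for a unit vector $e$. With $\ket w=\sqrt W\ket e$, this gives
\begin{align}\label{eq:w}
(f\otimes g)W=\ketbra{\phi}{w},\qquad(f\otimes g)\ket w=\ket\phi .
\end{align}
By the second equation, $w$ has Schmidt rank at least $M$.

Let $V_A$ be the space of linear maps from $a_2$ to $\mathbb C^M$. The maps $f\ket\mu$, for vectors $\mu$ of $a_1$, form a subspace $U_A\subseteq V_A$ of dimension at most $|a_1|$. Define $U_B\subseteq V_B$ from $g$ in the same way. For vectors $\mu$ of $a_1$ and $\nu$ of $b_1$, let $\omega(\mu,\nu):=\bra w(\ket\mu\otimes\ket\nu)$. This is a bilinear form on $a_2\times b_2$, which we regard as a matrix. Apply the first equation of (\ref{eq:w}) to $\ket\mu\otimes\ket\nu$ and insert (\ref{eq:XY}). The term with $X$ leaves $b_2$ untouched, so its Bob factors lie in $U_B$. Likewise the Alice factors of the term with $Y$ lie in $U_A$. Hence
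\begin{align}\label{eq:slice}
\phi\otimes\omega(\mu,\nu)\in V_A\otimes U_B+U_A\otimes V_B .
\end{align}
Comparing Schmidt ranks gives $M\operatorname{rank}\omega(\mu,\nu)\le|a_1|+|b_1|<2M$. So $\omega(\mu,\nu)$ has rank at most one for all $\mu,\nu$.

The entries of $\omega$ are polynomials of bidegree $(1,1)$ in $(\mu,\nu)$, and all its $2\times2$ minors vanish. By unique factorization, $\omega=\xi\otimes\eta$, where $\xi$ (on $a_2$) and $\eta$ (on $b_2$) are polynomial vectors whose bidegrees add up to $(1,1)$. There are four cases. If $\xi$ is constant, $w$ has Schmidt rank at most $|a_1|$. If $\eta$ is constant, it has Schmidt rank at most $|b_1|$. If $\omega=\xi(\mu)\otimes\eta(\nu)$, it is a product. Each of these contradicts $M>d$.

The last case is $\omega=\xi(\nu)\otimes\eta(\mu)$ with $\xi$ and $\eta$ linear. The Schmidt rank of $w$ is then the product of their ranks. Each rank is at most $d$ and the product exceeds $d$, so both are at least two. For nonzero $x$ in the range of $\xi$ and $y$ in the range of $\eta$, put
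\begin{align}
H_x=\{u\in\mathbb C^M:u\otimes x\in U_A\},\qquad H'_y=\{u\in\mathbb C^M:u\otimes y\in U_B\}.
\end{align}
By (\ref{eq:slice}), $\phi\otimes x\otimes y$ vanishes in $(V_A/U_A)\otimes(V_B/U_B)$. This image of $\phi$ is obtained by applying local maps with kernels $H_x$ and $H'_y$. Sylvester's rank inequality then gives $\dim H_x+\dim H'_y\ge M$.

Choose linearly independent $x_1,x_2$ and linearly independent $y_1,y_2$. The subspaces $H_{x_1}\otimes x_1$ and $H_{x_2}\otimes x_2$ of $U_A$ intersect trivially, so $\dim H_{x_1}+\dim H_{x_2}\le|a_1|$. Similarly $\dim H'_{y_1}+\dim H'_{y_2}\le|b_1|$. Adding the inequalities for $(x_1,y_1)$ and $(x_2,y_2)$ yields $2M\le|a_1|+|b_1|$, a contradiction.
\end{proof}

\section{Coherent-information-based formulas}\label{sec:f}

\subsection{General processes}

A \textbf{catalytic use} is a one-use protocol of type $R$ that takes a shared state $\lambda^{xy}$ to a state $\gamma^{xy\,ab}$ with $\gamma^{xy}=\lambda^{xy}$. The catalyst $\lambda$ may have any finite dimension and may become correlated with the output $ab$. The following proposition adapts the clock construction of \cite{duan,ss} and the reuse of correlated catalysts in \cite{gks} to processes.

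\begin{proposition}\label{th:cat}
Let $W$ be any two-party process with $C_R^{\rm seq}(W)>0$. Then
\begin{align}
C_R^{\rm seq}(W)=\sup I^b(\gamma^{ab}),
\end{align}
where the supremum is over catalytic uses.
\end{proposition}

\begin{proof}
We first show achievability. Since the capacity is positive, the parties can prepare $\lambda$ to within trace distance $\epsilon$ by teleportation, using $W$ some number $n_0$ of times. They then repeat the catalytic use $n$ times. Trace distance contracts under channels, so the catalyst stays within $\epsilon$ of $\lambda$, and each output is within $\epsilon$ of $\gamma^{ab}$. By strong subadditivity, the coherent information of the $n$ outputs is at least the sum of the individual values. By continuity \cite{winter}, this sum is at least $n(I^b(\gamma^{ab})-\delta_\epsilon)$, where $\delta_\epsilon\to0$ as $\epsilon\to0$. Hashing over independent blocks achieves this amount per $n+n_0$ uses. Let $n\to\infty$ and then $\epsilon\to0$.

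For the converse, take an $n$-use protocol with output $\sigma$. Let $\lambda_k$ be its state just before use $k+1$, and set
\begin{align}
\lambda=\frac1n\sum_{k=0}^{n-1}\ketbra{kk}{kk}\otimes\lambda_k ,
\end{align}
with each party holding a copy of the clock $k$. The parties read the clock and perform use $k+1$ and the LOCC that follows it. If $k<n-1$, they advance the clock and output a fixed pure product state. If $k=n-1$, they output $\sigma$, prepare $\lambda_0$ by LOCC and reset the clock. Each adds to the output a flag recording which case occurred. This returns $\lambda$ exactly and gives $I^b(\gamma^{ab})=I^b(\sigma)/n$. By (\ref{eq:fano}), the supremum is at least every achievable rate.
\end{proof}

The formula involves one use of $W$. It is not an algorithm, because the catalyst has unbounded dimension.

\subsection{Ordered processes}

We use the following result of Singh and Wilde \cite[Theorem 3.1]{sw}. Suppose a protocol with two-way LOCC, starting without entanglement, uses a channel $\mathcal N$ a total of $n$ times and ends in a state $\sigma$. Let $\bar\theta$ be the average of the $n$ unconditional input states, and let $\psi$ purify $\bar\theta$. Then
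\begin{align}\label{eq:sw}
E_D(\sigma)\le n\,E_D\big((\mathrm{id}\otimes\mathcal N)(\psi)\big).
\end{align}

\begin{proposition}\label{th:ord}
Let $W$ have the order $A\prec B$. Let $\rho_V$ be the state shared after one use in which Alice applies an isometry $V:a_1\to s\,a_2$ and keeps $s$, while Bob keeps $b_1$. Then
\begin{align}\label{eq:one}
C^{\rm seq}(W)=C^{\rm joint}(W)=C^{\rm par}(W)=\sup_VE_D(\rho_V).
\end{align}
\end{proposition}

\begin{proof}
Distilling from copies of $\rho_V$ is possible in all three settings. For the converse, realize $W$ as a pure state $\chi$ on $a_1e$ followed by a channel $\mathcal N:a_2e\to b_1$, with $b_2$ discarded \cite{cdp}. Let Alice prepare each copy of $\chi$ herself and leave $e$ untouched until it is sent. Any protocol for $W$ then becomes a protocol for $\mathcal N$ in which every input has marginal $\chi^e$ on $e$. The same holds for $\bar\theta$, so its purification $\psi^{s\,a_2e}$ also purifies $\chi^e$. Taking $s$ large enough, we get $\ket\psi=V\ket\chi$ for an isometry $V$, and $(\mathrm{id}\otimes\mathcal N)(\psi)=\rho_V$. Now apply (\ref{eq:sw}) and (\ref{eq:fano}).
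\end{proof}

The order $B\prec A$ is symmetric. For every process covered by Jia's two-way theorem, the optimization over many uses thus reduces to one use followed by state distillation.

\section{Entanglement for a mixture of orders}\label{sec:m}

One might expect (\ref{eq:one}) to survive mixing, since each run of a causally separable process is ordered. It does not.

\begin{theorem}\label{th:gap}
For every $\epsilon\in(0,1)$ and every sufficiently large power of two $D$, there is a causally separable process $W$ with
\begin{align}
C^{\rm seq}(W)\ge(1-\epsilon)\log D,\qquad C^{\rm par}(W)\le\left(\tfrac12+\epsilon\right)\log D .
\end{align}
\end{theorem}

The idea is that Bob must keep a register if he acts last and measure it if he acts first. He can tell the two cases apart only with a probe powered by entanglement. The entanglement supplied in the current use cannot power it, because Alice does not yet know where her share is.

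\subsection{The process}

Fix positive integers $t$ and $L$ and a power of two $k\ge2$, and put $\kappa=k^t$. Let $\mathcal N(\rho)=(\id\Tr\rho-\rho^T)/(k-1)$ be the Werner--Holevo channel on $\mathbb C^k$ \cite{wh}, a standard example of a channel that is easier to identify with an entangled input \cite{watrous}. For any state $\rho$ on $t$ copies of $\mathbb C^k$,
\begin{align}
\mathcal N^{\otimes t}(\rho)=\frac1{(k-1)^t}\sum_{J\subseteq\{1,\dots,t\}}(-1)^{|J|}\,\id_{J^c}\otimes\rho_J^T .
\end{align}
The term $J$ has trace norm $k^{t-|J|}/(k-1)^t$, and the empty term is proportional to the identity. The triangle inequality gives
\begin{align}\label{eq:eta}
\tfrac12\left\|\mathcal N^{\otimes t}(\rho)-\id/\kappa\right\|_1\le\eta:=\tfrac12\left[\left(\tfrac{k+1}{k-1}\right)^t-1\right].
\end{align}

Alice receives a classical flag $G$ and registers $K_1,\dots,K_L$, and sends a probe of dimension $\kappa$. Bob receives a classical index $j$, a register $P$ and a probe $T$ of dimension $\kappa$, and sends registers $Z$ and $Q$. The registers $K_l,P,Z,Q$ have dimension $D$. We set $W=\frac12W_1+\frac12W_2$. In both parts, $j$ is uniform on $\{1,\dots,L\}$, and any $K_l$ not mentioned is maximally mixed.
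\begin{itemize}
\item $W_1$ has the order $A\prec B$. The flag is $G=1$, and $K_jP$ is in the state $\Phi_D$. Alice's probe reaches $T$ through $\mathcal N^{\otimes t}$. Bob's output is discarded.
\item $W_2$ has the order $B\prec A$. The register $P$ is in a uniformly random basis state $\ket z$, and $T$ is maximally mixed. The process measures $Z$ in the same basis. If the outcome is $z$, we say that Bob \emph{passes}; then $G=2$ and $Q$ is delivered as $K_1$. Otherwise $G=3$ and $Q$ is discarded. Alice's output is discarded.
\end{itemize}
We prove that, with $\delta:=\sqrt{2\ln\kappa/L}$,
\begin{align}
C^{\rm seq}(W)&\ge(1-2^{-t-1})\log D-\log\kappa,\label{eq:lo}\\
C^{\rm par}(W)&\le\tfrac12(1+\eta+\delta)\log D+\log\kappa+\tfrac12 .\label{eq:up}
\end{align}
Theorem~\ref{th:gap} follows by choosing $t$, then $k$, then $L$, so that $2^{-t-1}$, $\eta$ and $\delta$ are at most $\epsilon/2$, and finally taking $D$ large.

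\subsection{Sequential protocols}

\begin{proof}[Proof of (\ref{eq:lo})]
We may assume that the right side is positive. In the first $\lceil\sqrt n\rceil$ uses both parties keep their inputs. After exchanging $G$ and $j$, they hold $\Phi_D$ whenever $G=1$. This builds an initial stock of ebits.

Each later use spends one copy of $\Phi_\kappa$ from the stock. Alice keeps her input and sends her half of $\Phi_\kappa$ as the probe. Bob tests $T$ and his half with the product of the $t$ antisymmetric projectors. If the test accepts, he keeps $P$ and sends a fixed state. If it rejects, he measures $P$, writes the outcome in $Z$, and sends half of a fresh $\Phi_D$ as $Q$. The parties then exchange $G$, $j$ and the test result.

Under $W_1$ the test always accepts, because $(\mathcal N\otimes\mathrm{id})(\Phi_k)$ is supported on the antisymmetric subspace. Under $W_2$ the tested state is maximally mixed, so the test accepts with probability less than $2^{-t}$. Except in that event, the parties obtain $\Phi_D$ exactly and know where it is.

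The stock is therefore a random walk with bounded independent increments, whose mean is at least the right side of (\ref{eq:lo}). The drift is positive and the initial stock grows with $n$, so the probability of running out tends to zero. The law of large numbers gives the rate.
\end{proof}

\subsection{Parallel protocols}

\begin{proof}[Proof of (\ref{eq:up})]
By (\ref{eq:fano}) it suffices to show that, after $n$ parallel uses, $E_F$ is at most $n$ times the right side. The initial state is separable and $E_F$ is convex, so we may take it to be a pure product state. We may also let the parties keep the environments of their channels, which makes their operations isometries. A subscript $i$ on Bob's systems labels the use.

\emph{Step 1: reduction to an entropy.} Let $\mathcal S$ be the set of uses in which $W_1$ occurs. Let $c$ consist of $\mathcal S$, all indices $j_i$, and the symbols $z_i$ for $i\notin\mathcal S$. It is independent of the parties' operations. We may assume that every $Z_i$ is measured, since for $i\in\mathcal S$ it is discarded anyway.

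Different uses act on different systems, so for fixed $c$ we can order the events as follows. Alice acts in the uses in $\mathcal S$. Then Bob acts in all uses. Finally, in the uses outside $\mathcal S$, Alice receives her inputs and acts.

Let $\tau_c$ be the state of Bob's quantum inputs $P_{\mathcal S}T^n$ before he acts. Give Alice the environment of the process, so that she holds a purifying system $\tilde B$ of $\tau_c$. After Bob's isometries and the measurement of $Z^n$, the state is pure given $c$ and $Z^n$. Its average entanglement is $S(\tilde B|c\,Z^n)$. Moving $Q_i$ to Alice after a pass adds at most $\log D$, and everything else is local given $c$ and $Z^n$. Let $s_i$ be the probability of a pass given $i\notin\mathcal S$. Then
\begin{align}\label{eq:s1}
E_F\le S(\tilde B|c\,Z^n)+\frac12\sum_{i=1}^ns_i\log D .
\end{align}

\emph{Step 2: a guessing problem.} The entropy in (\ref{eq:s1}) does not depend on the choice of purification. Take the canonical one, $(\sqrt{\tau_c}\otimes\id)\sum_v\ket v\ket v$, with $\tilde B=\tilde P_{\mathcal S}\tilde T^n$. Let $U_i$ be the outcome of measuring $\tilde P_i$ in the standard basis, and put $q_i:=\Pr[U_i=Z_i\,|\,i\in\mathcal S]$. Discarding $\tilde T^n$ lowers the entropy by at most $n\log\kappa$, and measuring $\tilde P_{\mathcal S}$ cannot lower it. Subadditivity and Fano's inequality then give
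\begin{align}\label{eq:s2}
S(\tilde B|c\,Z^n)\le n\log\kappa+\frac12\sum_{i=1}^n\big[1+(1-q_i)\log D\big].
\end{align}

\emph{Step 3: Bob behaves almost identically in the two orders.} We claim that
\begin{align}\label{eq:s3}
q_i\ge s_i-\eta-\delta .
\end{align}
Fix $i\in\mathcal S$ and all of $c$ except $j=j_i$. Purify Alice's registers in use $i$ by $\hat K_1,\dots,\hat K_L$, so that the process delivers $\hat K_j$ as $P_i$. Let $O$ denote Bob's quantum inputs from the other uses. Alice's operation does not depend on $j$. There is thus one state $\Omega$ on $\hat K_1\cdots\hat K_LT_iO$ whose marginal on $\hat K_jT_iO$ is $\tau_c$ for each $j$.

The $\hat K_l$ are maximally mixed and mutually independent. They are also jointly independent of $O$, because in a parallel protocol Alice's input in use $i$ does not enter any other use. As in the bound on random access codes \cite{nayak}, it follows that
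\begin{align}
\sum_{j=1}^LI(\hat K_j:T_iO)\le I(\hat K_1\cdots\hat K_L:T_iO)=I(\hat K_1\cdots\hat K_L:T_i|O)\le2\log\kappa .
\end{align}
Put $\tau':=(\id/D)\otimes\Omega^{T_iO}$. The Petz--R\'enyi divergence of order $1/2$ is at most the relative entropy, so
\begin{align}
\big\|\sqrt{\tau_c}-\sqrt{\tau'}\big\|_2^2\le-2\ln\Tr\big[\sqrt{\tau_c}\sqrt{\tau'}\big]\le(\ln2)\,I(\hat K_j:T_iO).
\end{align}
The left side is the squared distance between the two canonical purifications. On average over $j$, replacing $\tau_c$ by $\tau'$ therefore changes the probability of $U_i=Z_i$ by at most $\delta$.

In the canonical purification of $\tau'$, measuring $\tilde P_i$ leaves $P_i$ in the uniformly random basis state $\ket{U_i}$, independently of $T_i$. Bob's memory for use $i$ is independent of his inputs, so $Z_i$ is the outcome of a measurement on $P_iT_i$ that depends only on $j$. This is the experiment defining $s_i$, except that $T_i$ is an output of $\mathcal N^{\otimes t}$ instead of being maximally mixed. By (\ref{eq:eta}) the two probabilities differ by at most $\eta$. This proves (\ref{eq:s3}).

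Insert (\ref{eq:s3}) into (\ref{eq:s2}), and the result into (\ref{eq:s1}). The terms containing $s_i$ cancel, which leaves (\ref{eq:up}).
\end{proof}

Both bounds are tight to leading order in $\log D$. Keeping the inputs gives $C^{\rm par}(W)\ge\frac12\log D$. Also, $W$ is a mixture of vectors of Schmidt rank at most $D\kappa$, so $C^{\rm seq}(W)\le\log D+\log\kappa$. By Proposition~\ref{th:ord}, adaptivity is useless for $W_1$ and for $W_2$ separately, so the gain comes from the uncertainty of the order. In particular, the parallel and sequential extensions of Jia's formula agree on self-productible processes but define different entanglement measures in general.

\section{Outlooks}\label{sec:out}

We have determined the largest entanglement generation capacity of two-party processes to within half an ebit, and shown that the arrangement of the copies matters once the order is not fixed. We have not determined whether any part of the half ebit can be attained. Theorem~\ref{th:pure} suggests that the true maximum is $\log d$, but its proof needs an exactly pure output from one use and does not cover many noisy uses.

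Several other questions remain. Can the ratio $C^{\rm seq}/C^{\rm par}$ exceed two, perhaps with indefinite order? Does the parallel capacity of every process reduce to distillation from a single output? Is there an analogue of Theorem~\ref{th:sc} when each party controls several laboratories, so that (\ref{eq:loop}) no longer limits the rank?

\end{document}
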